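\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\EXP}{\textsf{EXP}}
\newcommand{\dirfix}{\textsf{DirFix}}
\newcommand{\fix}{\textsf{Fix}}
\newcommand{\ufix}{\textsf{UFix}}
\newcommand{\udirbnd}{\textsf{UDirBnd}}
\newcommand{\dirbnd}{\textsf{DirBnd}}
\newcommand{\ubnd}{\textsf{UBnd}}
\newcommand{\bnd}{\textsf{Bnd}}
\newcommand{\fin}{\textsf{Fin}}
\newcommand{\Obs}{\mathit{Obs}}

\title{Foggy Windows without Determinization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Window mean-payoff objectives require losses to be recovered within a given
number of steps. Hunter, P\'erez and Raskin proved that games with these
objectives are decidable under partial observation, although classical
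mean-payoff games are not. Their algorithms maintain partial sums of weights
and, for the two prefix-independent objectives, determinize B\"uchi automata.
We give a short proof that does neither. It also yields a stronger statement:
all three fixed window problems are \EXP-complete with weights in binary, where
the original proof needs unary weights for two of them.
\end{abstract}

\section{Introduction}

In a \emph{mean-payoff game}~\cite{em79}, Eve and Adam build an infinite path in
a weighted graph, and Eve wants its long-run average weight to be non-negative.
If Eve has only \emph{partial observation} of the current state, it is
undecidable whether she can achieve this~\cite{ddgrt10}. The \emph{window
objectives} of Chatterjee, Doyen, Randour and Raskin~\cite{cdrr15} replace the
long-run average by a local requirement: the sum of weights, started at any
point, must be non-negative at some time within the next $\ell$ steps.

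Hunter, P\'erez and Raskin~\cite{hpr15} showed that this change restores
decidability. They study three objectives, \dirfix, \fix\ and \ufix, with $\ell$
polynomial in the size of the arena. They prove that \dirfix\ games are
\EXP-complete, and that \fix\ and \ufix\ games are \EXP-complete for unary
weights. For \dirfix\ they construct a game on tables of minimal partial sums.
For each of the other two objectives they construct a B\"uchi automaton that
stores a partial sum, and determinize it by Safra's
method~\cite{safra88,piterman07}. The resulting algorithms are exponential in
the largest weight, and so doubly exponential for binary weights.

In this paper we prove these results directly, for binary weights throughout
(Theorem~\ref{thm:main}). The proof has three steps.
\begin{itemize}
\item First, we remember the last $\ell$ actions and observations, together with
	the states that were possible $\ell$ steps ago. All current windows can be
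	read off from this, so there are no sums to maintain. This already solves
	\dirfix\ games (Section~\ref{sec:dirfix}).
\item Second, we ask Eve to justify her play by giving each possible state a
	rank, which must drop across every violation. Only the order of the ranks
	matters, and a single list detects whether they descend forever. This
	turns a \fix\ game into a finite parity game (Section~\ref{sec:fix}).
\item Finally, we stamp each possible state with the time of the latest
	violation leading to it. By the pigeonhole principle, \ufix\ says that the
	stamps increase only finitely often along each path. The same parity game
	then applies (Section~\ref{sec:ufix}).
\end{itemize}
Of the tools used in~\cite{hpr15} for the upper bounds, we need only the
standard algorithms for safety and parity games. To complete the
classification, Section~\ref{sec:lower} gives the lower bounds. These reductions
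are from~\cite{hpr15}; we shorten the one for undecidability from three gadgets
to one. We do not treat the antichain algorithm of that paper.

The ingredients of the second step have precedents. Ordinal ranks for B\"uchi
conditions are Klarlund's progress measures~\cite{klarlund91}. Ranks also
underlie the Safraless procedures of~\cite{kv05,sf07}, which use determinization
to bound the ranks needed; we need no such bound. Henzinger and
Piterman~\cite{hp06} avoid determinization by letting Eve make the automaton's
choices, as we do. Keeping only the order between values is standard for
monotonicity constraints~\cite{benamram10} and register automata~\cite{efk21}.
Our list is a form of latest appearance record~\cite{gh82}, with priorities
assigned as in~\cite{piterman07}.

\section{Preliminaries}

\paragraph*{Weighted game arenas.}
A \emph{weighted game arena} (WGA) $G=\langle Q,q_I,\Sigma,\Delta,w,\Obs\rangle$
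consists of finite sets $Q$ of states and $\Sigma$ of actions, an initial state
$q_I$, transitions $\Delta\subseteq Q\times\Sigma\times Q$, weights
$w:\Delta\to\mathbb{Z}$, and a partition $\Obs$ of $Q$ into observations. The
relation $\Delta$ is \emph{total}: every state has a successor under every
action. The arena is \emph{blind} if $|\Obs|=1$. We write $n=|Q|$, and $W$ for
the largest absolute value of a weight.

\paragraph*{Plays and strategies.}
In each round Eve chooses an action and Adam answers with an observation. Put
$A=\Sigma\times\Obs$. A \emph{history} is a word in $A^*$, and a \emph{play} is
a word in $A^\omega$. For $a=(\sigma,o)$, write $p\xrightarrow{a}q$ if
$(p,\sigma,q)\in\Delta$ and $q\in o$. A \emph{concretization} of the play
$a_1a_2\dots$ is a path $q_I\xrightarrow{a_1}q_1\xrightarrow{a_2}q_2\cdots$.
A \emph{strategy} for Eve is a map $\lambda:A^*\to\Sigma$. A history or play is
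\emph{consistent} with $\lambda$ if the action following each proper prefix $h$
is $\lambda(h)$. Eve \emph{wins} an objective $V\subseteq A^\omega$ if, for some
strategy, all consistent plays are in $V$.\footnote{In~\cite{hpr15} a play must
have a concretization. A play without one satisfies all our objectives
vacuously, so allowing it does not change the winner. Nor do we require
$\{q_I\}$ to be an observation; this can be arranged by adding a fresh copy of
$q_I$.}

\paragraph*{The unfolding.}
The \emph{belief}~\cite{reif84} after a history is given by
$B(\varepsilon)=\{q_I\}$ and
$B(ha)=\{q : p\xrightarrow{a}q \text{ for some } p\in B(h)\}$.
The \emph{unfolding} of $G$ has a node $(h,q)$ for each history $h$ and each
$q\in B(h)$. This node lies \emph{over} $h$, at \emph{level} $|h|$. Whenever
$p\xrightarrow{a}q$, there is an edge from the node $(h,p)$ to $(ha,q)$, with
the weight of that transition. Every node is reachable from the root
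$(\varepsilon,q_I)$, and at most $n$ nodes lie over a history. We identify the
concretizations of a play with the infinite paths from the root that run over
its prefixes.

\paragraph*{Games of perfect information.}
Safety games on finite graphs are solvable in linear time. In a \emph{parity
game} the moves carry priorities, and Eve wins if the least priority occurring
infinitely often is even. A parity game with $K$ positions and priorities in
$\{1,\dots,d\}$ is solvable in time $K^{O(d)}$~\cite{jurdzinski00}.

\section{Window Mean-payoff Objectives}

Let $\ell\ge1$. A \emph{window} is a path of $\ell$ edges in the unfolding. It
is \emph{bad} if each of its non-empty prefixes has negative total weight. (A
threshold $a/b$ with $b>0$ reduces to this case on replacing $w$ by $bw-a$.) The
\emph{fixed window} objectives are as follows. A play is in
\begin{itemize}
\item $\dirfix(\ell)$ if none of its concretizations contains a bad window;
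\item $\ufix(\ell)$ if there is a level beyond which no bad window ends on any
	of its concretizations;
\item $\fix(\ell)$ if each of its concretizations contains only finitely many
	bad windows.
\end{itemize}
In the \emph{bounded window} objectives, $\ell$ is quantified. The objectives
\udirbnd\ and \ubnd\ are the unions over $\ell$ of $\dirfix(\ell)$ and
$\ufix(\ell)$, respectively. A play is in \dirbnd\ (respectively \bnd) if each
concretization has, for some $\ell$ of its own, no (respectively finitely many)
bad windows. All four lie between \udirbnd\ and \bnd.

Our main result contains Theorems~3, 5 and~6 of~\cite{hpr15} and their
corollaries.

\begin{theorem}\label{thm:main}
Given a WGA $G$ and $\ell\ge1$, whether Eve wins $\dirfix(\ell)$, $\fix(\ell)$
or $\ufix(\ell)$ can be decided in time
\[
	(2n\ell|\Sigma|)^{O(n^2\ell)}\cdot(\log(W+2))^{O(1)}.
\]
For $\ell$ polynomially bounded in the size of $G$, each of the three problems
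is \EXP-complete, whether the weights are written in unary or in binary.
\end{theorem}

\subsection{Lower bounds}\label{sec:lower}

\begin{lemma}[\cite{hpr15}]\label{lem:hard}
For every fixed $\ell$, the three problems are \EXP-hard, even with weights in
$\{-1,0\}$.
\end{lemma}

\begin{proof}
Given an unweighted arena and a set $U$ of states, it is \EXP-complete to decide
whether Eve can ensure that no concretization visits $U$~\cite{bd08}. Making the
states of $U$ absorbing does not change the answer. Give their loops weight $-1$
and all other transitions weight $0$. A concretization that avoids $U$ has no
bad window, and on one that enters $U$ all later windows are bad. So all three
objectives coincide with avoiding $U$.
\end{proof}

The next result is not needed for Theorem~\ref{thm:main}. It shows that the
window size has to be given.

\begin{theorem}[\cite{hpr15}]\label{thm:undec}
For each bounded window objective, it is undecidable whether Eve wins a given
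blind WGA.
\end{theorem}

\begin{proof}
Let $\mathcal N$ be a non-deterministic finite automaton with alphabet $\Gamma$,
state set $P$, initial state $q_I$ and integer weights on its transitions. It is
undecidable whether every word has an accepting run of weight less than
$1$~\cite{abk11}. Build a blind arena with states $P\cup\{s,\top\}$ and actions
$\Gamma\cup\{\#\}$. It has the transitions of $\mathcal N$ with their weights
doubled, and the following ones:
\begin{itemize}
\item from each accepting state to $q_I$ on $\#$, with weight $-1$;
\item from each state of $P$ to $s$ on every action, with weight $0$;
\item from $s$ to $s$ on $\Gamma$ with weight $-1$, and from $s$ to $\top$ on
	$\#$ with weight $0$;
\item from $\top$ to $\top$ on every action, with weight $1$.
\end{itemize}

Suppose every word has an accepting run of weight at most $0$, and take any
play. On each block ending in $\#$, follow such a run and return to $q_I$, for a
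weight of at most $-1$. If the $\#$'s run out, move to $s$ and stay there. The
partial sums of this concretization are unbounded below. A path with finitely
many bad windows has partial sums bounded below, since it eventually splits into
pieces of length at most $\ell$ and non-negative weight. So no play is in \bnd.

Otherwise, all accepting runs on some word $x$ have weight at least $1$. Let Eve
play $(x\#)^\omega$, and cut any concretization into periods of $k=|x|+1$ steps.
A period spent entirely in $P$, or entirely in $\top$, has weight at least $1$,
and there are at most two other periods. So every window of size $\ell$ has
weight at least $\ell/k-c$, where $c$ depends only on $\mathcal N$ and $x$. For
$\ell\ge ck$ no window is bad, and Eve wins \udirbnd.
\end{proof}

\section{Solving \dirfix\ games}\label{sec:dirfix}

From now on, fix $G$ and $\ell$, and put $m=n(\ell+1)$. Write a history as
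$h=h'u$ with $|u|=\min(|h|,\ell)$. The \emph{frame} of $h$ is the pair
$(B(h'),u)$. There are at most $2^n(|A|+1)^\ell$ frames, and the frame of $ha$
is determined by $a$ and the frame of $h$.

The frame determines the weighted part of the unfolding over the last $|u|+1$
prefixes of $h$, and we identify it with that part. It has at most $m$ nodes,
each named by its state and its distance from the last level. Its windows are
exactly those that end over $h$. There are at most $n^{\ell+1}\le m^m$ of them,
so we can list them and test which are bad. This test is the only place where
our algorithms look at the weights.

\begin{lemma}\label{lem:dirfix}
A strategy $\lambda$ wins $\dirfix(\ell)$ if and only if no history consistent
with $\lambda$ has a frame containing a bad window.
\end{lemma}

\begin{proof}
A bad window on a concretization of a consistent play lies in the frame of a
prefix of that play. Conversely, let a bad window end over a consistent history.
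Extend it backwards to the root. Since $\Delta$ is total, we can also extend it
forwards forever, using the actions prescribed by $\lambda$ and the observations
of the states chosen. The result is a concretization of a consistent play, and
it contains a bad window.
\end{proof}

Thus a \dirfix\ game is a safety game on the frames, and it can be solved within
the time bound of Theorem~\ref{thm:main}.

\section{Solving \fix\ games}\label{sec:fix}

We solve a slightly more general problem, which will also cover \ufix. Let $M$
be a set of windows, which we call \emph{marked}. Let $\fin(M)$ be the set of
plays each of whose concretizations contains only finitely many marked windows.
A \emph{monitor} for $M$ is a deterministic finite automaton over $A$ whose
state after reading $h$ displays the frame of $h$ and which windows in it are
marked.

\begin{proposition}\label{pro:fin}
Given a monitor for $M$ with $N$ states, whether Eve wins $\fin(M)$ can be
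decided in time $(N|A|m^m)^{O(n)}$.
\end{proposition}

If we mark the bad windows, then $\fin(M)=\fix(\ell)$ and the frames themselves
form a monitor. As $|A|\le n|\Sigma|$ and $m\le2n\ell$, the proposition gives
the bound of Theorem~\ref{thm:main} for \fix.

To prove the proposition we consider the following \emph{ranking game}. The root
has rank $r=0$. In each round Eve chooses an action and Adam an observation,
which extends the history to some $h$. Eve then gives each node $v$ over $h$ a
rank $r(v)\in\mathbb{Q}$, subject to two rules:
\[
	r(u)\ge r(v)\ \text{ for each edge from $u$ to $v$},\qquad
	r(u)> r(v)\ \text{ for each marked window from $u$ to $v$}.
\]
She can always comply, by choosing small enough ranks. Let $R_t$ be the set of
ranks given at level $t$, so that $|R_t|\le n$. A \emph{descent} is a sequence
of values $x_t\in R_t$, defined for all large $t$, that is non-increasing and
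not eventually constant. It need not follow a path of the unfolding. Eve wins if
there is no descent.

\begin{lemma}\label{lem:rank}
Eve wins $\fin(M)$ if and only if she wins the ranking game.
\end{lemma}

\begin{proof}
($\Leftarrow$) Eve plays the actions of her winning strategy in the ranking
game, keeping the ranks to herself. If a concretization contained infinitely
many marked windows, the ranks along it would be a descent.

($\Rightarrow$) Let $\lambda$ win $\fin(M)$, and consider the nodes over
histories consistent with $\lambda$. Write $u\succ v$ if some path from $u$ to
$v$ contains a marked window. An infinite chain $u_0\succ u_1\succ\cdots$,
preceded by a path from the root to $u_0$, would give a concretization of a
consistent play with infinitely many marked windows. So $\succ$ is well-founded,
and we can define ordinals
\[
	\rho(u)=\sup\{\rho(v)+1 : u\succ v\}.
\]
They obey the second rule by definition. They obey the first because, for an
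edge from $u$ to $u'$, the relation $u'\succ v$ implies $u\succ v$. The values
of $\rho$ form a countable linear order, so they embed into $\mathbb{Q}$, and we
may send the value at the root to $0$. Eve follows $\lambda$ and announces the
images of $\rho$ as ranks. These lie in a well-ordered set, so there is no
descent.
\end{proof}

Next we express the absence of a descent as a parity condition. We maintain a
list $L_t$ that enumerates $R_t$ without repetition, starting with $L_0=(0)$.
To obtain $L_{t+1}$ from $L_t$:
\begin{enumerate}
\item round each entry down to the largest element of $R_{t+1}$ not exceeding
	it, and delete the entry if there is none;
\item delete each entry that is now equal to an earlier one;
\item append the missing elements of $R_{t+1}$ in increasing order.
\end{enumerate}
Let $i$ be the first place in $L_t$ whose entry is lowered or deleted, with
$i=n+1$ if there is none. The \emph{priority} of the round is $2i+1$ if that
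entry is lowered but not deleted, and $2i$ otherwise. For example, if
$L_t=(5,2,4)$ and $R_{t+1}=\{1,2,4\}$, then $L_{t+1}=(4,2,1)$ and the priority
is $3$.

\begin{lemma}\label{lem:list}
There is a descent if and only if the least priority occurring infinitely often
is odd.
\end{lemma}

\begin{proof}
Let this priority be $2i$ or $2i+1$, and choose $T$ such that no smaller one
occurs from time $T$ on. From then on, no entry in a place before $i$ is lowered
or deleted. So the set $C$ of values that occupy those places from time $T$ on
is finite.

If the priority is $2i+1$, then from time $T$ on the entry in place $i$ is never
deleted, and it is lowered infinitely often. Its successive values form a
descent.

Now let the priority be $2i$, and suppose that $(x_t)$ is a descent. Increase
$T$ until each element of $C$ is either above $x_T$ or below all the $x_t$. For
$t\ge T$, let $j_t$ be the first place in $L_t$ whose entry lies in $[x_t,x_T]$.
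It exists because $x_t\in R_t$, and $i\le j_t\le n$ because the interval misses
$C$. Rounding takes this entry into $[x_{t+1},x_T]$, since $x_{t+1}$ is an
element of $R_{t+1}$ not exceeding it. Deletions can only bring the first
occurrence of the rounded value forward. Hence $j_{t+1}\le j_t$, and the
inequality is strict whenever an entry in a place up to and including $j_t$ is
deleted. Every round of priority $2i$ deletes the entry in place $i\le j_t$. So
$j_t$ decreases infinitely often, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:fin}]
By Lemma~\ref{lem:list}, the ranking game is a parity game with priorities at
most $2n+2$. A position consists of the state of the monitor, the ranks of the
nodes in the frame, the list, and the choices already made in the current round.
Eve's choice of ranks carries the priority of the round, and the other moves
carry $2n+2$.

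Call two positions equivalent if an increasing bijection of $\mathbb{Q}$ maps
one to the other. Such a bijection takes legal moves to legal moves with the
same priority. So the equivalence is a bisimulation, and the quotient game has
the same winner. By Lemma~\ref{lem:rank}, Eve wins the quotient if and only if
she wins $\fin(M)$.

Every increasing map between finite sets of rationals extends to an increasing
bijection of $\mathbb{Q}$. A class is therefore determined by
\begin{itemize}
\item the state of the monitor ($N$ choices);
\item the relative order of at most $m$ ranks (at most $m^m$ choices);
\item the list, written as a sequence of at most $n$ nodes of the last level
	(at most $(n+1)^n\le m^m$ choices);
\item the choices made in the current round (at most $3|A|$ possibilities).
\end{itemize}
To compute the moves from a class, take the representative whose ranks are
$1,\dots,k$, and let the at most $n$ new ranks range over the multiples of
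$1/(n+1)$ between $0$ and $k+1$. We obtain a parity game with at most
$3N|A|m^{2m}$ positions and $O(n)$ priorities, which can be built and solved in
the stated time.
\end{proof}

\section{Solving \ufix\ games}\label{sec:ufix}

It remains to find a suitable marking for \ufix. The \emph{stamp} $\tau(v)$ of a
node $v$ is the highest level at which a bad window ends on some path from the
root to $v$, or $0$ if there is no such window. Stamps never decrease along
edges. Mark a window if its last node has a larger stamp than its first, and let
$M$ be the set of these windows. A concretization then contains finitely many
marked windows exactly when its stamps are eventually constant. The next lemma
takes the place of the lemma on merging paths in~\cite{hpr15}.

\begin{lemma}\label{lem:ufix}
$\ufix(\ell)=\fin(M)$.
\end{lemma}

\begin{proof}
Suppose the stamps are unbounded on a concretization $\pi$ of a play. For every
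$k$, some path from the root to a node of $\pi$ contains a bad window ending
beyond level $k$. Continued along $\pi$, this path is a concretization of the
same play. So the play is not in $\ufix(\ell)$.

Conversely, suppose the stamps on each concretization of a play have an eventual
value. Concretizations with different eventual values are at different nodes on
all sufficiently high levels. Hence there are at most $n$ eventual values. Let
$k$ bound them all. A concretization with a bad window ending at level $t$ has
eventual value at least $t$, so $t\le k$. Thus the play is in $\ufix(\ell)$.
\end{proof}

A monitor for $M$ stores the frame and the relative order of the stamps of its
nodes, which determine the marked windows. To update this order, note that a new
node $v$ is of one of two kinds, and that the new frame tells us which. If a bad
window ends at $v$, then $\tau(v)$ is the new level, which exceeds the stamps on
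all earlier levels. Otherwise $\tau(v)$ is the largest stamp of a predecessor
of~$v$. The monitor has at most $2^n(|A|+1)^\ell m^m$ states, so
Proposition~\ref{pro:fin} gives the bound of Theorem~\ref{thm:main} for \ufix.

All three upper bounds are now proved, and they are singly exponential in the
size of the input when $\ell$ is polynomially bounded. Together with
Lemma~\ref{lem:hard}, this proves Theorem~\ref{thm:main}.\qed

\end{document}
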